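\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\Yn}{Y_{\mathrm{norm}}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sectorial normalization of doubly-resonant saddle-nodes]{A short proof of sectorial normalization for doubly-resonant saddle-nodes in $(\C^3,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a doubly-resonant saddle-node in $\C^3$ whose residue has positive real part and whose restriction to the invariant plane is orbitally linearizable. Bittmann proved that its formal normal form converges, that it has a unique normalization over each of two wide sectors, and that the formal normalizing map is weakly $1$-summable. We give a short proof of this theorem. After a convergent change of coordinates, each sectorial map is written down by means of three integrals along one real flow. A scalar estimate shows that the two maps are exponentially close. This yields $1$-summability in the usual sense, and not only in the weak one.
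\end{abstract}

\keywords{Saddle-node, irregular singularity, sectorial normalization, $1$-summability, Painlev\'e equations}

\maketitle

\section{Introduction}

This paper deals with germs of holomorphic vector fields at the origin of $\C^3$ of the form
\begin{equation}\label{eq:Y}
Y=x^2\partial_x+\bigl(-\lambda y_1+F_1(x,y)\bigr)\partial_{y_1}+\bigl(\lambda y_2+F_2(x,y)\bigr)\partial_{y_2},
\end{equation}
where $y=(y_1,y_2)$, $\lambda\in\C^*$, and $F_1,F_2$ vanish to order at least two. Following Bittmann, we call them (diagonal) \textbf{doubly-resonant saddle-nodes}. They are of interest for two reasons.
\begin{enumerate}
\item Both $x$ and $y_1y_2$ are resonant monomials. These fields are therefore a first step beyond the $1$-resonant singularities classified by Martinet and Ramis \cite{MR} and by Stolovitch \cite{St}.
\item For generic parameters, they model the irregular singular point at infinity of the first five Painlev\'e equations \cite{Yo}.
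\end{enumerate}

For planar saddle-nodes, normalization over sectors is due to Hukuhara, Kimura and Matuda \cite{HKM}. In higher dimension, the results of Shimomura \cite{Sh} and Stolovitch \cite{St} require $Y|_{x=0}$ to be linear. So do the summable simplifications of Bonckaert and De Maesschalck \cite{BD} and of De Maesschalck and Kristiansen \cite{DK}. This condition fails for the Painlev\'e equations. Klime\v s \cite{Kl} allows a nonlinear restriction for Hamiltonian systems, whose residue is zero. Chatal and Stolovitch \cite{CS} have recently treated $1$-resonant maps.

The theorem that concerns us was proved by Bittmann in \cite{B2}, with weak $1$-summability. The published version \cite{B3} upgrades this to $1$-summability. We know of no other proof.

\subsection{Scope of the paper}

Our contribution is a simpler proof, which gives the stronger conclusion of \cite{B3} directly. It has three steps.
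\begin{enumerate}
\item \emph{A convergent preparation.} In \cite{B2} the center manifold, the linear part along it and two invariant hypersurfaces are straightened by divergent maps. Their summability rests on a theorem about nonlinear irregular systems and on majorant estimates in the Borel plane. We need none of this. We observe that the coefficient of each power of $x$ in the formal normalizing map converges, and we truncate.
\item \emph{Additive corrections.} The invariant hypersurfaces are needed in \cite{B2} because $y_1,y_2$ are corrected by multiplicative factors. We first correct them additively, which is still a linear problem. The stable domain is defined by one function $\rho$, with no division into cases.
\item \emph{A scalar estimate.} To compare the two sectorial maps, \cite{B2} goes through a calculus of weakly summable series, and \cite{B3} adds a study of the space of leaves. We replace both by one estimate for a first order linear equation.
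\end{enumerate}

Several ideas are borrowed. Integration along asymptotic paths is the method of Teyssier \cite{Te}, adapted to this setting in \cite{B2}. From \cite[\S\S 3.1, 4, 5.1]{B2} we also take the normalization on $\{x=0\}$, the real flow that we use, the final correction along $y_2\partial_{y_2}-y_1\partial_{y_1}$, and the idea of proving uniqueness on Taylor coefficients. Deducing summability from flat transition maps is the scheme of \cite{MR,St,B3}. Our additive corrections are limits of Koenigs type. The scalar estimate is a variant of the Fourier argument familiar from Lazutkin's work on the splitting of separatrices.

Apart from elementary analysis, we rely on two results only: the formal classification (Theorem \ref{thm:formal}), which defines the objects in the statement, and the classical Ramis--Sibuya criterion (Theorem \ref{thm:RS}).

\subsection{Definitions and main results}

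We write $Yf$ for the derivative of $f$ along $Y$, and $v=y_1y_2$. A map is \textbf{fibered} if it preserves $x$. It is \textbf{tangent to the identity} if it equals $\Id+O(\|(x,y)\|^2)$.

\begin{defn}
The \textbf{residue} of \eqref{eq:Y} is $a=\partial_x(\partial_{y_1}F_1+\partial_{y_2}F_2)(0)$. The field is \textbf{strictly non-degenerate} if $\Re a>0$. It is \textbf{div-integrable} if $Y|_{x=0}$ is analytically conjugate to the product of a unit and a diagonal linear field.
\end{defn}

\begin{thm}[\cite{B1}; see also {\cite[Theorem 1.5]{B3}}]\label{thm:formal}
If $a\notin\mathbb Q_{\le0}$, there is exactly one formal fibered diffeomorphism $\hat\Phi$, tangent to the identity, for which $\hat\Phi_*Y$ has the form
\[
\Yn=x^2\partial_x+\bigl(-\lambda+a_1x+c_1(v)\bigr)y_1\partial_{y_1}+\bigl(\lambda+a_2x+c_2(v)\bigr)y_2\partial_{y_2}
\]
with $a_1,a_2\in\C$ and $c_1,c_2\in v\C[[v]]$. Moreover $a_1+a_2=a$.
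\end{thm}

For $0<\epsilon<\pi/2$ and $r>0$, put
\[
S_\pm=\Bigl\{0<|x|<r,\ \Bigl|\arg\frac{\pm x}{i\lambda}\Bigr|<\frac\pi2+\epsilon\Bigr\}.
\]
The next statement contains Theorem 1.10 and Proposition 1.13 of \cite{B2}. The notions of summability are recalled in Section \ref{sec:back}.

\begin{thm}\label{thm:main}
Let $Y$ be strictly non-degenerate and div-integrable.
\begin{enumerate}
\item The series $c_1,c_2$ converge, and $c_1+c_2=0$.
\item The map $\hat\Phi$ is $1$-summable in $x$, hence weakly $1$-summable, in all directions other than $\arg(\pm\lambda)$.
\item For each $\epsilon\in\,]0,\pi/2[$ there are $r>0$, a bidisc $D$ and holomorphic fibered diffeomorphisms $\Phi_\pm$ defined on $S_\pm\times D$ which are tangent to the identity, conjugate $Y$ to $\Yn$, and have $\hat\Phi$ as Gevrey-$1$ expansion. Any fibered diffeomorphism over $S_\pm$ which is tangent to the identity and conjugates $Y$ to $\Yn$ has the same germ as $\Phi_\pm$.
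\end{enumerate}
\end{thm}

Dividing $Y$ by $\lambda$ and taking $x/\lambda$ as a coordinate changes neither $a$ nor the hypotheses. \emph{From now on $\lambda=1$, and $Y$ is strictly non-degenerate and div-integrable.}

\subsection{Outline of the paper}

Section \ref{sec:back} fixes the vocabulary. Section \ref{sec:prep} proves item (1) and normalizes $Y$ modulo $x^N$. The sectorial maps are built in Section \ref{sec:sect}. Their uniqueness and the summability of $\hat\Phi$ are proved in Section \ref{sec:sum}.

\section{Background}\label{sec:back}

\subsection{Sectorial germs}\label{ss:germs}

Let $S$ be one of $S_+$, $S_-$, $S_+\cap S_-$. A \emph{germ over $S$} is a holomorphic function or map on $S\times D$, where $D=\{|y_1|,|y_2|<\delta\}$. We allow $r$ and $\delta$ to shrink, but $\epsilon$ stays fixed. Estimates are uniform on $S\times D$. A germ is \emph{exponentially flat} if it is $O(e^{-\beta/|x|})$ for some $\beta>0$.

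Let $\Psi=\Id+O(x^M)$ be a fibered germ, with $M\ge2$. Cauchy's inequalities show that its derivative in $y$ is $I+O(x^M)$. So $\Psi$ is invertible as a germ over $S$, and $\Psi^{-1}=\Id+O(x^M)$.

\subsection{Gevrey-1 expansions and 1-summability}

Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $D$. A bounded holomorphic function $f$ on $S\times D$ is a holomorphic map $S\to\mathcal B$. It has $\hat f=\sum f_kx^k\in\mathcal B[[x]]$ as \emph{Gevrey-$1$ expansion} if on each closed subsector there are $A,K$ with
\[
\Bigl\|f(x)-\sum_{k<n}f_kx^k\Bigr\|\le AK^n\,n!\,|x|^n\qquad\text{for all }n.
\]
The series $\hat f$ is \emph{$1$-summable in the direction $\theta$} if, for some $D$, it is the Gevrey-$1$ expansion of a function on a sector of opening $>\pi$ bisected by $\theta$. That function is then its Borel--Laplace sum \cite{Ba}.

The \emph{weak} notions of \cite{B2} ask for the same property for each Taylor coefficient in $y$ separately, the sums being the Taylor coefficients of a sectorial germ. By Cauchy's formula in $y$, they follow from the notions above.

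\begin{thm}[Ramis--Sibuya; {\cite[\S7.4]{Ba}, \cite[Theorem XI-2-3]{HS}}]\label{thm:RS}
Let finitely many open sectors $S_i$ cover a punctured disc. Let $f_i$ be bounded holomorphic maps from $S_i$ to a Banach space $\mathcal B$, with $f_i-f_j$ exponentially flat on $S_i\cap S_j$. Then the $f_i$ have a common Gevrey-$1$ expansion in $\mathcal B[[x]]$.
\end{thm}

\subsection{Weights}\label{ss:weights}

Put
\[
\cC=-y_1\partial_{y_1}+y_2\partial_{y_2},\qquad \cR=y_1\partial_{y_1}+y_2\partial_{y_2},\qquad \sigma_1=-1,\quad\sigma_2=1 .
\]
The \emph{weight} of $y_1^{n_1}y_2^{n_2}$ is its eigenvalue $n_2-n_1$ for $\cC$. Let $[f]_k$ be the part of weight $k$ of a series $f$ in $y$, whose coefficients may depend on $x$. For $f$ holomorphic on $D$,
\[
[f]_k(y)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}f(e^{-i\theta}y_1,e^{i\theta}y_2)\,d\theta,\qquad\text{so}\quad \sup_D\bigl|[f]_k\bigr|\le\sup_D|f| .
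\]
Multiplication by a series in $v$ preserves weights. For $\sigma\in\mathbb Z$, the operator $\cC-\sigma$ kills the monomials of weight $\sigma$ and multiplies the others by non-zero integers. Hence $f-[f]_\sigma$ converges whenever $(\cC-\sigma)f$ does. Likewise, a convergent $g$ with $[g]_0=0$ is of the form $\cC\gamma$, with $\gamma$ convergent and $\gamma(0)=0$.

\section{Analytic preparation up to any order $N$}\label{sec:prep}

The goal of this section is the following.

\begin{prop}\label{prop:prep}
We have $c_1=-c_2$, and $c:=c_2$ converges. For every $N\ge2$ there is a fibered analytic diffeomorphism $P$ of $(\C^3,0)$, tangent to the identity, such that
\begin{equation}\label{eq:prep}
P_*Y=\Yn+x^N\bigl(G_1\partial_{y_1}+G_2\partial_{y_2}\bigr),\qquad G_1,G_2\in\C\{x,y\}.
\end{equation}
\end{prop}

\subsection{Normalization on the plane $\{x=0\}$}

Take the change of the variables $y$ given by div-integrability and compose it with the inverse of its linear part. The result is tangent to the identity and gives $Y|_{x=0}=U_0(y)\,\cC$, with $U_0(0)=1$.

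Define $U(v)$ by $1/U=[1/U_0]_0$. Then $[U/U_0-1]_0=0$, so $U/U_0-1=\cC\gamma$ with $\gamma\in\C\{y\}$ and $\gamma(0)=0$. The coordinates $\tilde y_j=e^{\sigma_j\gamma}y_j$ satisfy $\tilde y_1\tilde y_2=v$ and $U_0\,\cC\tilde y_j=\sigma_jU(v)\tilde y_j$.

Both changes are independent of $x$ and tangent to the identity. In proving Proposition \ref{prop:prep} we may therefore assume that
\begin{equation}\label{eq:Y0}
Y=x^2\partial_x+U(v)\,\cC+\sum_{l\ge0}x^{l+1}Z_l ,
\end{equation}
where the $Z_l$ are analytic vector fields in $y$, $Z_0(0)=0$, and the linear part of $Z_0$ has trace $a$.

\subsection{Convergence of the coefficients}

Let $\cA=\C\{y\}[[x]]$ be the ring of formal series in $x$ each of whose coefficients converges in $y$.

\begin{lem}\label{lem:conv}
Let $Y$ be as in \eqref{eq:Y0}, $\sigma\in\{-1,0,1\}$ and $q\in\cA$. If $f\in\C[[x,y]]$ satisfies $Yf=(\sigma U(v)+xq)f$, then $f\in\cA$.
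\end{lem}

\begin{proof}
Write $f=\sum f_nx^n$, $q=\sum q_nx^n$, and $f_{-1}=0$. The coefficient of $x^n$ in the equation is
\begin{equation}\label{eq:rec}
U\,(\cC-\sigma)f_n+(n-1)f_{n-1}+\sum_{l=0}^{n-1}(Z_l-q_l)f_{n-1-l}=0 .
\end{equation}
Let $n\ge0$, and suppose that $f_l$ converges for all $l<n$. By \eqref{eq:rec}, $(\cC-\sigma)f_n$ converges, hence so does $f_n-[f_n]_\sigma$. Write $[f_n]_\sigma=m\,g(v)$, where $m$ is $y_1$, $1$ or $y_2$ according as $\sigma$ is $-1$, $0$ or $1$.

Now take the part of weight $\sigma$ of \eqref{eq:rec} at rank $n+1$. The term in $f_{n+1}$ disappears, and we find that
\[
\bigl[(n+Z_0-q_0)(m\,g(v))\bigr]_\sigma=m\,\bigl(A(v)g'(v)+B(v)g(v)\bigr)
\]
converges. Here $A=[Z_0v]_0=av+O(v^2)$ and $B=[(n+Z_0-q_0)m]_\sigma/m$ are convergent. Since $a\neq0$, the series $g$ solves a regular singular equation $vg'+B_1(v)g=h(v)$ with convergent data. After multiplying $g$ by a convergent unit, we may assume that $B_1$ is constant. The Taylor coefficients then satisfy $(k+B_1)g_k=h_k$, so $g$ converges. Thus $f_n$ converges.
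\end{proof}

\subsection{Proof of Proposition \ref{prop:prep}}

Write $\hat\Phi=(x,\hat\Phi_1,\hat\Phi_2)$, $\hat V=\hat\Phi_1\hat\Phi_2$ and $V_0=\hat V|_{x=0}=v+O(\|y\|^3)$. The relation $\hat\Phi_*Y=\Yn$ means
\begin{equation}\label{eq:formal}
Y\hat\Phi_j=\bigl(\sigma_j+a_jx+c_j(\hat V)\bigr)\hat\Phi_j\qquad(j=1,2).
\end{equation}
It follows that $Y\hat V=\bigl(ax+(c_1+c_2)(\hat V)\bigr)\hat V$. On $\{x=0\}$ this reads
\[
U\,\cC V_0=(c_1+c_2)(V_0)\,V_0 .
\]
The left side has no part of weight $0$. If $c_1+c_2$ were not zero, the term of lowest degree on the right would be a non-zero multiple of a power of $v$. Hence $c_1+c_2=0$. Consequently $\cC V_0=0$, that is $V_0=g(v)$ with $g(v)=v+\cdots$, and $Y\hat V=ax\hat V$. By Lemma \ref{lem:conv}, $\hat V\in\cA$. In particular $g$ converges.

Take $j=2$ and $x=0$ in \eqref{eq:formal}, and keep the part of weight $1$. Since $[\hat\Phi_2|_{x=0}]_1\neq0$, we get $U=1+c\circ g$. So $c=U\circ g^{-1}-1$ converges. By Taylor's formula at $V_0$, the factor $\sigma_j(1+c(\hat V))+a_jx$ in \eqref{eq:formal} lies in $\sigma_jU(v)+x\cA$. Lemma \ref{lem:conv} now gives $\hat\Phi_j\in\cA$.

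Let $P$ be obtained from $\hat\Phi$ by deleting the terms divisible by $x^N$. It is analytic, fibered and tangent to the identity. Since $Y$ preserves the ideal $(x^N)$, the map $P$ satisfies \eqref{eq:formal} modulo $x^N$. This is \eqref{eq:prep}. \qed

\section{Sectorial analytic normalization}\label{sec:sect}

Fix an integer $N\ge\Re a+4$. In this section $Y$ denotes the prepared field \eqref{eq:prep}. Put
\[
\alpha=\frac a2,\qquad \nu=\Re\alpha>0,\qquad E=1+c(v)+\frac{a_2-a_1}2\,x,\qquad z=\frac1x .
\]
Then $\Yn=x^2\partial_x+E\,\cC+\alpha x\,\cR$. A fibered diffeomorphism $\Psi=(x,\Psi_1,\Psi_2)$ conjugates $Y$ to $\Yn$ if and only if
\begin{equation}\label{eq:conj}
Y\Psi_j=(\sigma_jE\circ\Psi+\alpha x)\Psi_j\qquad(j=1,2).
\end{equation}

\begin{prop}\label{prop:sect}
For each $\epsilon\in\,]0,\pi/2[$ there are fibered germs $\Psi_\pm=\Id+O(x^{N-2})$ over $S_\pm$ which conjugate $Y$ to $\Yn$.
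\end{prop}

We treat $S_+=\{|z|>1/r,\ \Im z<|z|\sin\epsilon\}$. For $S_-$, replace $i$ by $-i$ and $\Im z$ by $-\Im z$, and reflect the range of $\arg z$.

\subsection{The domain and the homological equation}

Choose $\kappa$ with $\sin\epsilon<\kappa<1$, and set
\[
\rho=\kappa|z|-\Im z .
\]
We have $\rho\le2|z|$ everywhere, and $\rho\ge(\kappa-\sin\epsilon)|z|$ on $S_+$. The set $\{\rho>0\}$ avoids $i\mathbb R_{\ge0}$. On it we define $z^\alpha$ using $\arg z\in\,]-3\pi/2,\pi/2[$, so that $|z^\alpha|/|z|^\nu$ is bounded above and away from zero. Since $Yz=-1$, the functions $w_j=z^\alpha y_j$ satisfy
\begin{equation}\label{eq:w}
Yw_j=\sigma_jE\,w_j+z^{\alpha-N}G_j .
\end{equation}
For $\delta,\rho_0>0$, let
\[
\Omega=\bigl\{\rho>\rho_0,\ \ |w_1|<\delta\rho^\nu,\ \ |w_2|<\delta\rho^\nu\bigr\}.
\]
The lower bound for $\rho$ shows that $\Omega$ contains $S_+\times D$ for small $r$ and $D$. The upper bound shows that on $\Omega$
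\begin{equation}\label{eq:bounds}
x=O(\rho^{-1}),\qquad z^{-\alpha}=O(\rho^{-\nu}),\qquad z^{\alpha-N}=O(\rho^{\nu-N}),\qquad y=O(\delta),
\end{equation}
with constants independent of $\delta$ and $\rho_0$. So for $\delta$ small and $\rho_0$ large, $\Omega$ lies in as small a neighborhood of the origin as we wish.

\begin{lem}\label{lem:hom}
Fix $\delta$ small enough. Then the following holds for all large $\rho_0$. Let $\sigma\in\{-1,0,1\}$ and $m>1$, and let $g=O(\rho^{-m})$ be holomorphic on $\Omega$. Then the equation
\[
Yf-\sigma Ef=g
\]
has a holomorphic solution $f=O(\rho^{1-m})$ on $\Omega$.
\end{lem}

We first deduce the proposition, and prove the lemma in Subsection \ref{ss:hom}.

\subsection{Proof of Proposition \ref{prop:sect}}

By Lemma \ref{lem:hom} there are $f_j=O(\rho^{\nu-N+1})$ such that $Yf_j-\sigma_jEf_j=-z^{\alpha-N}G_j$. Put
\[
h_j=z^{-\alpha}(w_j+f_j)=y_j+O(\rho^{1-N}).
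\]
By \eqref{eq:w} we have $Y(w_j+f_j)=\sigma_jE\,(w_j+f_j)$, and therefore
\[
Yh_j=(\sigma_jE+\alpha x)h_j .
\]
This differs from \eqref{eq:conj} only in that $E$ contains $c(v)$ instead of $c(h_1h_2)$. After increasing $\rho_0$, the difference $c(h_1h_2)-c(v)$ is holomorphic on $\Omega$ and is $O(\rho^{1-N})$. Lemma \ref{lem:hom}, with $\sigma=0$, gives $\chi=O(\rho^{2-N})$ such that
\[
Y\chi=c(h_1h_2)-c(v).
\]
Set $\Psi_j=e^{\sigma_j\chi}h_j$. Then $\Psi_1\Psi_2=h_1h_2$, so $E\circ\Psi=E+Y\chi$, and
\[
Y\Psi_j=\bigl(\sigma_j(E+Y\chi)+\alpha x\bigr)\Psi_j
\]
is exactly \eqref{eq:conj}. Finally $\Psi_j=y_j+O(\rho^{2-N})$, which is $y_j+O(x^{N-2})$ on $S_+\times D$. By Subsection \ref{ss:germs}, $\Psi$ is a germ of diffeomorphism over $S_+$. \qed

\subsection{Proof of Lemma \ref{lem:hom}}\label{ss:hom}

Let $\eta=(1-\kappa)/4$. Take $\delta$ small and $\rho_0$ large, so that on $\Omega$ the $G_j$ are bounded and $|1/E-1|\le\eta$. Let $t\mapsto p_t$ be the trajectory, in real time $t\geq 0$, of $X=iY/E$ starting at $p\in\Omega$.

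As long as $p_t\in\Omega$ we have $\dot z=-i/E$, hence
\[
\dot\rho\ \ge\ \Re(1/E)-\kappa\,|1/E|\ \ge\ (1-\eta)-\kappa(1+\eta)\ \ge\ 2\eta .
\]
Thus $\delta\rho^\nu$ grows at a rate at least $2\eta\delta\nu\rho^{\nu-1}$. On the other hand, \eqref{eq:w} and \eqref{eq:bounds} give
\[
\Bigl|\frac d{dt}\bigl(e^{-i\sigma_jt}w_j\bigr)\Bigr|=\Bigl|\frac{z^{\alpha-N}G_j}E\Bigr|\le K\rho^{\nu-N},
\]
with $K$ independent of $\rho_0$. If $\rho_0^{N-1}\ge K/(2\eta\delta\nu)$, the three functions $\rho$ and $\delta\rho^\nu-|w_j|$ are therefore non-decreasing along the trajectory. Since also $|\dot z|\le2$, the trajectory stays in a compact subset of $\Omega$ during any bounded time. It is thus defined for all $t\ge0$, it depends holomorphically on $p$, and
\[
p_t\in\Omega,\qquad \rho(p_t)\ge\rho(p)+2\eta t .
\]

Define
\[
f(p)=-\int_0^\infty e^{-i\sigma t}\,\frac{ig}{E}(p_t)\,dt .
\]
The integrand is $O\bigl((\rho(p)+2\eta t)^{-m}\bigr)$. So the integral converges uniformly, $f$ is holomorphic, and $f=O(\rho^{1-m})$. Moreover
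\[
f(p_s)=-e^{i\sigma s}\int_s^\infty e^{-i\sigma t}\,\frac{ig}{E}(p_t)\,dt .
\]
Differentiating at $s=0$ gives $Xf=i\sigma f+ig/E$, that is, $Yf-\sigma Ef=g$. \qed

\section{Uniqueness and 1-summability}\label{sec:sum}

Two normalizing maps differ by an \emph{isotropy} of $\Yn$, that is, a fibered germ $\phi=(x,\phi_1,\phi_2)$ such that
\begin{equation}\label{eq:isot}
\Yn\phi_j=\bigl(\sigma_j(1+c(\phi_1\phi_2))+a_jx\bigr)\phi_j=(\sigma_jE\circ\phi+\alpha x)\phi_j .
\end{equation}
We study isotropies first over $S_\pm$, then over $S_+\cap S_-$.

\subsection{Isotropies over wide sectors}

\begin{prop}\label{prop:wide}
An isotropy $\phi$ over $S_+$ or $S_-$ which is tangent to the identity is the identity.
\end{prop}

\begin{proof}
Each of the two sectors contains all small non-zero real $x$, of both signs. The function $f_j(x)=\phi_j(x,0)$ is $O(x^2)$, and \eqref{eq:isot} gives $df_j/dz=-(\sigma_j+o(1))f_j$. As $z\to-\sigma_j\infty$ along the real axis, $|f_j|$ is therefore eventually non-decreasing, while it tends to $0$. Hence $f_j=0$.

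Put $u_j=\phi_j-y_j$ and suppose that $(u_1,u_2)\neq0$. Let $d\ge1$ be its order in $y$. By \eqref{eq:isot},
\[
(\Yn-\sigma_j-a_jx)\,u_j=\sigma_j\bigl(c(\phi_1\phi_2)\phi_j-c(v)y_j\bigr).
\]
The right side has order at least $d+2$ in $y$, and so does the term $c(v)\,\cC u_j$ on the left. Choose $j$ and a monomial $y_1^{n_1}y_2^{n_2}$ of degree $d$ whose coefficient $f(x)$ in $u_j$ is not zero. Then
\[
x^2f'+(k+\mu x)f=0,\qquad k=n_2-n_1-\sigma_j,\quad \mu=n_1a_1+n_2a_2-a_j,
\]
so $f=Ke^{k/x}x^{-\mu}$ with $K\neq0$.

By Cauchy's inequalities $f$ is bounded. Letting $x\to0$ along both real half-lines, we get $k=0$. The monomial is then $y_jv^m$ with $m\ge0$, and $f=Kx^{-ma}$. Since $\Re a>0$, boundedness forces $m=0$. Thus $\partial_{y_j}u_j(x,0)=K\neq0$. But $u_j=O(\|(x,y)\|^2)$, so Cauchy's inequality on the disc $|y_j|\le|x|$ gives $\partial_{y_j}u_j(x,0)=O(x)$. This is a contradiction.
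\end{proof}

\subsection{Isotropies over narrow sectors}

Let $\Sigma=S_+\cap S_-=\{|z|>1/r,\ |\Re z|>|z|\cos\epsilon\}$.

\begin{prop}\label{prop:narrow}
If $\phi=\Id+O(x^M)$ is an isotropy over $\Sigma$ and $M>\Re a$, then $\phi-\Id$ is exponentially flat.
\end{prop}

This follows from a linear statement.

\begin{lem}\label{lem:flat}
Let $\sigma\in\mathbb Z$, $\mu\in\C$, and $M>\max(0,\Re\mu)$. Let $f=O(x^M)$ be a germ over $\Sigma$. If $g=(\Yn-\sigma E-\mu x)f$ is exponentially flat, then so is $f$.
\end{lem}

\begin{proof}
Shrink $\Sigma\times D$ so that $|E-1|\le\frac12\cos\epsilon$ and $g=O(e^{-\beta|z|})$ on it. We use the coordinates $(z,y)$, in which $\Yn=-\partial_z+(\alpha/z)\cR+E\,\cC$. This field preserves weights, so for every $k\in\mathbb Z$
\[
\Bigl(-\partial_z+\frac\alpha z\,\cR+(k-\sigma)E-\frac\mu z\Bigr)[f]_k=[g]_k .
\]
By Subsection \ref{ss:weights}, $[f]_k$ and $[g]_k$ obey the same bounds as $f$ and $g$. All constants below are independent of $k$.

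Let $(z,y)\in\Sigma\times D'$, with $|z|>2/r$ and $D'=2^{-\nu}D$. Since $\nu>0$, the curve $p(s)=(sz,s^{-\alpha}y)$, $s\ge\frac12$, stays in $\Sigma\times D$. The function $H(s)=s^\mu[f]_k(p(s))$ satisfies
\[
H'(s)=L(s)H(s)-z\,s^\mu[g]_k(p(s)),\qquad L(s)=(k-\sigma)\,z\,E(p(s)).
\]
We want to bound $H(1)=[f]_k(z,y)$.

If $k=\sigma$, then $L=0$, and $H(s)=O(s^{\Re\mu-M})$ tends to $0$ as $s\to\infty$. Hence
\[
H(1)=z\int_1^\infty s^\mu[g]_k(p(s))\,ds=O(e^{-\beta|z|/2}).
\]

If $k\ne\sigma$, then $\Re L$ has the constant sign of $(k-\sigma)\Re z$, and $|\Re L|\ge\frac12|z|\cos\epsilon$. Take $s_0=\frac32$ if this sign is positive and $s_0=\frac12$ otherwise. Solutions of $H'=LH$ then decrease in modulus as $s$ moves from $s_0$ to $1$. Variation of constants gives
\[
|H(1)|\le e^{-\frac14|z|\cos\epsilon}\,|H(s_0)|+|z|\int_{1/2}^{3/2}\bigl|s^\mu[g]_k(p(s))\bigr|\,ds .
\]
Here $H(s_0)$ is bounded and the integral is $O(e^{-\beta|z|/2})$.

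In both cases $|[f]_k|\le Ke^{-\beta'|z|}$ for $y\in D'$, with $K$ and $\beta'>0$ independent of $k$. Each Taylor coefficient of $f$ in $y$ is a Taylor coefficient of some $[f]_k$. Cauchy's inequalities and summation of the Taylor series give $|f|\le4Ke^{-\beta'|z|}$ for $y\in\frac12D'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:narrow}]
By \eqref{eq:isot}, $\Yn(\phi_1\phi_2)=ax\,\phi_1\phi_2$, and $v$ satisfies the same equation. Lemma \ref{lem:flat}, with $\sigma=0$ and $\mu=a$, shows that $\phi_1\phi_2-v$ is exponentially flat. So is, therefore, the right side of
\[
(\Yn-\sigma_jE-\alpha x)(\phi_j-y_j)=\sigma_j\bigl(c(\phi_1\phi_2)-c(v)\bigr)\phi_j .
\]
Apply the lemma again, with $\sigma=\sigma_j$ and $\mu=\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We return to the original field $Y$. Item (1) is part of Proposition \ref{prop:prep}.

Fix $N\ge\Re a+4$ and $\epsilon\in\,]0,\pi/2[$. Let $P$ be given by Proposition \ref{prop:prep}, and $\Psi_\pm$ by Proposition \ref{prop:sect} applied to $P_*Y$. The germs
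\[
\Phi_\pm=\Psi_\pm\circ P
\]
are fibered diffeomorphisms over $S_\pm$, tangent to the identity, and they conjugate $Y$ to $\Yn$. If $\varphi$ is another such germ over $S_\pm$, then $\varphi\circ P^{-1}\circ\Psi_\pm^{-1}$ is an isotropy tangent to the identity. So $\varphi=\Phi_\pm$ by Proposition \ref{prop:wide}.

Over $\Sigma$, the isotropy $\phi=\Psi_+\circ\Psi_-^{-1}$ is $\Id+O(x^{N-2})$, and $N-2>\Re a$. By Proposition \ref{prop:narrow}, the difference $\Phi_+-\Phi_-=(\phi-\Id)\circ\Phi_-$ is exponentially flat. By Theorem \ref{thm:RS}, $\Phi_+$ and $\Phi_-$ have a common Gevrey-$1$ expansion $\tilde\Phi$, with coefficients holomorphic on one bidisc.

Asymptotic expansions are compatible with derivatives, products and substitution into convergent series. Hence $\tilde\Phi_*Y=\Yn$. Moreover $\tilde\Phi$ is fibered and equals $P$ modulo $x^2$, so it is tangent to the identity. The uniqueness in Theorem \ref{thm:formal} gives $\tilde\Phi=\hat\Phi$. This completes item (3).

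Finally, each direction $\theta$ with $|\theta\mp\pi/2|<\epsilon$ bisects a subsector of $S_\pm$ of opening $>\pi$. So $\hat\Phi$ is $1$-summable in that direction. As $\epsilon<\pi/2$ is arbitrary, only the directions $0$ and $\pi$ are excluded, and these are $\arg(\pm\lambda)$. This is item (2). \qed

\end{document}
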